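\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}

\title{Random covers of torus knot complements by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Petri found the subgroup growth of torus knot groups and proved limit theorems for the closed lifts of curves, the local geometry and the Betti numbers of a random cover. We give a short proof of these results from textbook facts alone. The main step is to condition on the cycle types of the generators, which reduces the Poisson limit theorem to counting embeddings of graphs with one or two points. The proof covers every conjugacy class, including those for which the statement in the arXiv version of their paper has to be corrected.
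\end{abstract}

\maketitle

\section{Introduction}

The connected covers of degree $n$ of a manifold correspond to the transitive actions of its fundamental group on $n$ points. Torus knot complements are among the few $3$-manifolds for which these covers have been counted and a typical one has been described. This was done by Baker and Petri \cite{BP}, and the purpose of this paper is to give a simpler proof of their theorems.

Fix integers $p_1,\ldots,p_m\geq 2$ with
\[
\alpha:=m-1-\sum_{i=1}^m\frac1{p_i}>0,
\qquad\text{and let}\qquad
\Gamma=\langle x_1,\ldots,x_m\mid x_1^{p_1}=\cdots=x_m^{p_m}\rangle .
\]
The torus knot groups are the cases with $m=2$ and $p_1,p_2$ coprime. The element $z=x_1^{p_1}$ generates an infinite cyclic central subgroup $L$, with quotient
\[
\Lambda=\Gamma/L=C_{p_1}*\cdots*C_{p_m}.
\]
We write $\bar g$ for the image of $g\in\Gamma$ in $\Lambda$. We set $\varepsilon(l)=1$ for even $l$ and $\varepsilon(l)=0$ for odd $l$. Limits are taken as $n\to\infty$.

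\subsection{Subgroup growth}
Let $a_n(G)$ be the number of subgroups of index $n$ in a group $G$.

\begin{theorem}\label{thm1}
We have
\[
a_n(\Gamma)\sim\sqrt{\frac{n}{2\pi\, p_1\cdots p_m}}\;
\exp\Bigg(\sum_{i=1}^m\bigg(-\frac{\varepsilon(p_i)}{2p_i}+\sum_{d\mid p_i,\;d<p_i}\frac{n^{d/p_i}}{d}\bigg)\Bigg)
\left(\frac ne\right)^{\alpha n}.
\]
\end{theorem}

We deduce this from a description of the typical action.

\begin{theorem}\label{thm2}
The proportion of homomorphisms $\Gamma\to S_n$ that are transitive and factor through $\Lambda$ tends to $1$.
\end{theorem}

\subsection{Random subgroups and covers}
Let $H_n$ be a uniformly random subgroup of index $n$ in $\Gamma$. For $g\in\Gamma$, let $Z_g$ be the number of cosets of $H_n$ fixed by $g$. This is the number of closed lifts of a loop representing $g$ to the cover defined by $H_n$. It depends only on the conjugacy class $K$ of $g$, and is written $Z_K(H_n)$ in \cite{BP}.

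An element is \emph{primitive} if it is not a proper power. The symbol $\Po(\lambda)$ denotes a Poisson variable of mean $\lambda$, and different occurrences of it in one formula are independent. The main theorem is the following.

\begin{theorem}\label{thm3}\leavevmode
\begin{itemize}
\item[(a)] If $g\in L$, then $\PP[Z_g=n]\to1$. For $g_1,\ldots,g_r\in\Gamma\setminus L$ the following hold.
\begin{enumerate}
\item Suppose that $\bar g_i=\gamma_i^{k_i}$, where $k_i\geq1$ and $\gamma_i\in\Lambda$ is primitive of infinite order, and that $\gamma_i$ is not conjugate to $\gamma_j^{\pm1}$ for $i\neq j$. Then the $Z_{g_i}$ converge jointly in distribution to independent variables. The limit of $Z_{g_i}$ is
\begin{align*}
&\sum_{d\mid k_i}d\cdot\Po(1/d)&&\text{if $\gamma_i$ is not conjugate to $\gamma_i^{-1}$},\\
&\sum_{d\mid k_i}\Big(2d\cdot\Po\big(1/(2d)\big)+d\cdot\Po(1)\Big)&&\text{if it is.}
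\end{align*}
\item Suppose that the groups $\langle\bar g_i\rangle$ are finite and pairwise non-conjugate. Let $\langle \bar g_i\rangle$ be conjugate to a subgroup of order $k_i$ and index $l_i$ in one of the factors of $\Lambda$. Then the variables
\[
\frac{Z_{g_i}-n^{1/k_i}-\varepsilon(l_i)\,n^{1/(2k_i)}}{\sqrt{l_i}\;n^{1/(2k_i)}}
\]
converge jointly in distribution to independent standard normal variables.
\end{enumerate}
A family as in \textup{(1)} is asymptotically independent of a family as in \textup{(2)}.
\item[(b)] $H_n$ converges to $L$ as an invariant random subgroup.
\item[(c)] In probability, $b_k(H_n;\RR)/n$ tends to $\alpha$ for $k=1,2$ and to $0$ for all other $k$.
\end{itemize}
\end{theorem}

Part (b) means convergence in distribution in $\{0,1\}^\Gamma$ with the product topology. Geometrically, the random cover Benjamini--Schramm converges to the cover defined by $L$. Our proof also gives the Fuchsian version of the theorem.

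\begin{theorem}\label{thm4}
Let $\Lambda$ be any non-cocompact Fuchsian group of finite covolume. A uniformly random subgroup of index $n$ in $\Lambda$ satisfies \textup{(a)(1)} and \textup{(a)(2)} above, with $\bar g=g$, and converges to the trivial group as an invariant random subgroup.
\end{theorem}

\begin{remark}\label{rem}
These are Theorems 1.1--1.4 of \cite{BP}, with four necessary corrections. The comparison is with the arXiv version. The journal version may differ, and we claim no priority for the corrections.
\begin{itemize}
\item In Theorem \ref{thm1}, the factor $\sqrt{n/(2\pi)}$ is inverted in \cite{BP}. The relation $a_n(\Gamma)\sim|\Hom(\Lambda,S_n)|/(n-1)!$ obtained there gives the formula above.
\item Powers and common roots must be read in $\Lambda$, and up to inversion. In the trefoil group, where $(p_1,p_2)=(2,3)$, the element $(x_1x_2)^2z$ is primitive but has the statistics of a square. The elements $x_1x_2$ and $x_1x_2z$ have no common root, but their counts agree with probability tending to $1$.
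\item The second law in (a)(1) is absent from \cite{BP}. It is known from work of Puder and Zimhoni \cite{PZ}. It applies to $[x_1,x_2]$ in the trefoil group, for which the limit has mean $2$.
\item In (a)(2), $l_i$ must be the index, and the term $\varepsilon(l_i)n^{1/(2k_i)}$ is needed because it is as large as the fluctuations. An example is $x_2^2$ for $(p_1,p_2)=(3,4)$.
\end{itemize}
No valid case is lost. Part (a) gives the limit law for every $g$, and we will see that its non-conjugacy hypotheses are necessary for independence.
\end{remark}

\subsection{The structure of the proofs}
We first study a single random solution of $\sigma^p=1$. One computation with Poisson variables gives both the number of solutions and the central limit theorem for their cycle counts. Theorem \ref{thm2} follows from two union bounds, and it lets us work with a uniformly random action of $\Lambda$.

For elements of infinite order we condition on the cycle types of the generators. Then a prescribed finite configuration costs a factor of at most about $n^{-1/2}$ for each point and each free factor that constrains this point. Along a cyclically reduced word every point is constrained by at least two factors, and it can be placed in $n$ ways. So only configurations of degree two survive (Lemma \ref{lem:pattern}). In particular, we never have to count the completions of a partial permutation.

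Part (b) is immediate from (a). For part (c), an exact formula expresses the Betti numbers in terms of the number of cycles of the generators.

\subsection{Notes and references}
The proof in \cite{BP} quotes the enumeration of Volynets \cite{Vol} and Wilf \cite{Wilf}, M\"uller's transitivity theorem \cite{Mul}, the central limit theorem of M\"uller and Schlage-Puchta \cite{MS1,MS2}, and the approximation theorems of Elek and L\"uck for Betti numbers. We assume none of these. What is needed of the first three is proved in Proposition \ref{prop:cyclic} and Section \ref{sec:growth}, and $\ell^2$-invariants play no role.

The closest work on part (a)(1) is \cite{PZ}. It treats much more general free products and gives asymptotic expansions, using Euler characteristics of subgroups and M\"uller's expansions for actions of finite groups. Special words, including the product of two involutions, had been treated by Benaych-Georges \cite{BG}.

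Several of our tools are borrowed. Counting small labelled graphs by the method of moments goes back, for words in permutations, to Nica \cite{Nica}, and is the framework of \cite{BG,BP,PZ} too. Kammoun and Ma\"ida \cite{KM} obtain Poisson limits from conjugation invariance and bounds on the numbers of short cycles. They assume that the relevant powers of the generators have $o(\sqrt n)$ fixed points, whereas Lemma \ref{lem:pattern} also handles the borderline value $\sqrt n$ taken by involutions. Representing cycle counts by conditioned Poisson variables is classical \cite{SL}, and so is proving transitivity by counting invariant subsets, as in \cite{Dix}. Sorting actions by the cycle type of $z$ is done in \cite[Appendix A]{BP}, by means of an exact count of roots; we replace that count by a crude bound.

\section{Preliminaries}

\subsection{Subgroups and words}\label{sec:words}
Groups act on the right on $[n]=\{1,\ldots,n\}$. We write $\fix(g)$ for the number of fixed points of $g$, and $(n)_k=n(n-1)\cdots(n-k+1)$. For a finitely generated group $G$, let $h_n(G)=|\Hom(G,S_n)|$ and let $t_n(G)$ count the transitive homomorphisms. Each subgroup of index $n$ is the stabiliser of $1$ for exactly $(n-1)!$ of the latter, so
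\begin{equation}\label{eq:hall}
a_n(G)=t_n(G)/(n-1)!.
\end{equation}

A \emph{letter} of \emph{colour} $i$ is a non-trivial element of the factor $C_{p_i}$ of $\Lambda$. A non-empty word $s_1\cdots s_\ell$ is \emph{cyclically reduced} if $s_t^{-1}$ and $s_{t+1}$ have different colours for all $t$ modulo $\ell$. We use the conjugacy theorem for free products \cite[Section IV.1]{LS}: a non-trivial element of finite order is conjugate to a unique letter, and an element of infinite order is conjugate to a cyclically reduced word, unique up to rotation. It follows that if $\gamma$ is primitive of infinite order, then the word of $\gamma^k$ consists of $k$ repetitions of its shortest period, which is the word of $\gamma$.

\subsection{Probability theory}
We use the method of moments \cite[Theorem 1.23]{Bol} in the following form. Let $Y_1,\ldots,Y_r$ be non-negative integer random variables depending on $n$. If $\EE\prod_j(Y_j)_{k_j}\to\prod_j\lambda_j^{k_j}$ for all $k_1,\ldots,k_r\geq0$, then the $Y_j$ converge jointly to independent Poisson variables of means $\lambda_j$.

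We also use the central and local limit theorems for a Poisson variable $X$ of mean $\lambda\to\infty$. The variable $(X-\lambda)/\sqrt\lambda$ is asymptotically standard normal, and
\begin{equation}\label{eq:llt}
\sqrt{2\pi\lambda}\;\PP[X=j]=e^{-(j-\lambda)^2/(2\lambda)}+o(1)\qquad\text{uniformly in }j\in\ZZ.
\end{equation}
Since the law of $X$ is unimodal, the total variation distance between $X$ and $X+1$ is $\max_j\PP[X=j]$, which tends to $0$.

\subsection{Actions of a cyclic group}

\begin{proposition}\label{prop:cyclic}
For fixed $p\geq2$,
\[
h_n(C_p)\sim\frac1{\sqrt p}\exp\bigg(-\frac{\varepsilon(p)}{2p}+\sum_{d\mid p,\;d<p}\frac{n^{d/p}}d\bigg)\left(\frac ne\right)^{n(1-1/p)}.
\]
If $c_d$ is the number of $d$-cycles of a uniformly random $\sigma\in S_n$ with $\sigma^p=1$, then the variables
\begin{equation}\label{eq:norm}
\frac{d\,c_d-n^{d/p}}{\sqrt d\;n^{d/(2p)}}\qquad(d\mid p,\ d<p)
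\end{equation}
converge jointly in distribution to independent standard normal variables.
\end{proposition}

\begin{proof}
Take independent Poisson variables $X_d$ of means $n^{d/p}/d$, for $d\mid p$, and put $S=\sum_d dX_d$. If $\sum_d dr_d=n$, then
\[
\PP[X_d=r_d\text{ for all }d]=n^{n/p}\exp\bigg(-\sum_{d\mid p}\frac{n^{d/p}}d\bigg)\prod_{d\mid p}\frac1{d^{r_d}r_d!}.
\]
The last product is the proportion of elements of $S_n$ with cycle type $(r_d)$. So $(c_d)$ is distributed as $(X_d)$ conditioned on $S=n$, and
\begin{equation}\label{eq:hn}
h_n(C_p)=n!\;n^{-n/p}\exp\bigg(\sum_{d\mid p}\frac{n^{d/p}}d\bigg)\PP[S=n].
\end{equation}

Let $\xi$ be the vector \eqref{eq:norm} with $X_d$ in place of $c_d$, and let $W=S-pX_p$. The pair $(\xi,W)$ is independent of $X_p$. The vector $\xi$ converges to a standard normal vector $\mathcal N$, and $W/\sqrt n\to\varepsilon(p)$ in probability. Let $f$ be bounded and Lipschitz. Applying \eqref{eq:llt} to $X_p$, with $\lambda=n/p$ and $j=(n-W)/p$, gives
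\begin{align*}
\sqrt{2\pi n/p}\;\EE[f(\xi)\ind_{S=n}]
&=\EE\big[f(\xi)\,e^{-W^2/(2pn)}\,\ind_{W\equiv n\bmod p}\big]+o(1)\\
&=e^{-\varepsilon(p)/(2p)}\,\EE\big[f(\xi)\ind_{W\equiv n\bmod p}\big]+o(1).
\end{align*}
Adding $1$ to $X_1$ changes its law by $o(1)$ in total variation, changes $f(\xi)$ by $o(1)$, and adds $1$ to $W$. So the $p$ numbers $\EE[f(\xi)\ind_{W\equiv a\bmod p}]$ differ by $o(1)$, and each tends to $\EE f(\mathcal N)/p$. Hence
\[
\sqrt{2\pi pn}\;\EE[f(\xi)\ind_{S=n}]\longrightarrow e^{-\varepsilon(p)/(2p)}\,\EE f(\mathcal N).
\]
The case $f=1$, with \eqref{eq:hn} and Stirling's formula, gives the first claim. Dividing by that case gives $\EE[f(\xi)\mid S=n]\to\EE f(\mathcal N)$, which is the second.
\end{proof}

\section{Subgroup growth}\label{sec:growth}

Put $u_n=h_n(\Lambda)/n!=\frac1{n!}\prod_ih_n(C_{p_i})$, with $u_0=1$. Proposition \ref{prop:cyclic} gives $h_n(C_p)/h_{n-1}(C_p)\sim n^{1-1/p}$, so $u_n/u_{n-1}\sim n^\alpha$. Let $\theta=2^{\alpha/4}>1$. All but finitely many of the ratios $u_j/(j^\alpha u_{j-1})$ lie between $\theta^{-1}$ and $\theta$. Multiplying consecutive ratios, we find a constant $C\geq1$ such that
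\begin{equation}\label{eq:u}
u_k\leq C\theta^k\,k!^{\alpha}
\qquad\text{and}\qquad
\frac{u_{n-k}}{u_n}\leq \frac{C\theta^k}{(n)_k^{\alpha}}\qquad(0\leq k\leq n).
\end{equation}

\begin{lemma}\label{lem:trans}
We have $t_n(\Lambda)\sim h_n(\Lambda)$.
\end{lemma}

\begin{proof}
An intransitive action has an invariant set of some size $1\leq k\leq n/2$. So the proportion of intransitive actions is at most
\[
\sum_{1\leq k\leq n/2}\binom nk\frac{h_k(\Lambda)h_{n-k}(\Lambda)}{h_n(\Lambda)}
=\sum_{1\leq k\leq n/2}\frac{u_ku_{n-k}}{u_n}
\leq C^2\sum_{1\leq k\leq n/2}2^{\alpha k/2}\binom nk^{-\alpha}.
\]
The $k$th term of the last sum tends to $0$, and it is at most $2^{-\alpha k/2}$ because $\binom nk\geq(n/k)^k\geq2^k$. Dominated convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:centre}
We have $h_n(\Gamma)\sim h_n(\Lambda)$.
\end{lemma}

\begin{proof}
Consider the actions of $\Gamma$ in which $z$ has $r_l$ cycles of length $l$, for each $l$. There are $n!/\prod_l l^{r_l}r_l!$ choices for $z$. Since $z$ is central, $\Lambda$ acts on the set of its $l$-cycles, in one of $r_l!\,u_{r_l}$ ways. Given that action, each $x_i$ is determined on an $l$-cycle by the image of one point, for which there are $l$ choices. So there are at most
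\[
n!\prod_l l^{(m-1)r_l}u_{r_l}
\]
such actions.

Let $k=n-r_1$ be the number of points that $z$ moves. For given $k$ there are at most $2^k$ cycle types. Each satisfies $\prod_l l^{r_l}\leq2^k$ and $\sum_{l\geq2}r_l\leq k/2$, whence $\prod_{l\geq2}r_l!\leq\lfloor k/2\rfloor!\leq\sqrt{k!}$. By \eqref{eq:u}, $\prod_{l\geq2}u_{r_l}\leq(C\theta)^kk!^{\alpha/2}$. The actions with $k=0$ are those of $\Lambda$, so for some constant $D$,
\[
0\leq\frac{h_n(\Gamma)-h_n(\Lambda)}{h_n(\Lambda)}
\leq\sum_{k=1}^n(2^mC\theta)^k\,k!^{\alpha/2}\,\frac{u_{n-k}}{u_n}
\leq\sum_{k=1}^n\frac{D^k\,k!^{\alpha/2}}{(n)_k^\alpha}.
\]
The $k$th term tends to $0$ and is at most $D^kk!^{-\alpha/2}$, so dominated convergence applies again.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The lemmas give $t_n(\Lambda)\sim h_n(\Gamma)$, which is Theorem \ref{thm2}. As $t_n(\Lambda)\leq t_n(\Gamma)\leq h_n(\Gamma)$, equation \eqref{eq:hall} gives $a_n(\Gamma)\sim\frac n{n!}\prod_ih_n(C_{p_i})$. Now insert Proposition \ref{prop:cyclic} and Stirling's formula.
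\end{proof}

\section{Random subgroups and covers}

\subsection{Set-up}
We realise $H_n$ as the stabiliser of $1$ in a uniformly random transitive action of $\Gamma$ on $[n]$, so that $Z_g=\fix(g)$. By Theorem \ref{thm2}, the law of this action is within $o(1)$, in total variation, of the uniform law on $\Hom(\Lambda,S_n)$. In particular $\PP[Z_g=n]\to1$ for $g\in L$. For the rest of Theorem \ref{thm3}(a) it suffices to study $\fix(g)$, for $g\in\Lambda$, in a uniformly random action of $\Lambda$. In this model the generators are independent.

Let $s\in C_{p_i}$ be a letter of order $k$, and let $l=p_i/k$. Since $\langle s\rangle=\langle\bar x_i^{\,l}\rangle$, we have
\begin{equation}\label{eq:letter}
\fix(s)=\sum_{d\mid l}d\,c_d,
\end{equation}
where $c_d$ counts the $d$-cycles of $\bar x_i$. By Proposition \ref{prop:cyclic}, $\fix(s)/n^{1/k}\to1$ in probability. So there are numbers $\delta_n\to0$ such that, with probability tending to $1$,
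\begin{equation}\label{eq:typical}
\left|\frac{\fix(s)}{\sqrt n}-\ind_{s^2=1}\right|\leq\delta_n\qquad\text{for all letters }s.
\end{equation}
This event depends only on the cycle types of the generators.

\subsection{Fixed points of elements of infinite order}\label{sec:infinite}
\emph{Throughout this subsection we condition on cycle types satisfying \eqref{eq:typical}}, chosen arbitrarily for each large $n$. The generators are then independent and uniform in their conjugacy classes.

A \emph{graph} consists of a finite set of points and a set of \emph{arrows} $(a,s,b)$, leading from a point $a$ to a point $b$ and labelled by a letter $s$. With each arrow it must contain the \emph{reverse} $(b,s^{-1},a)$. The \emph{degree} of a point is the number of arrows leaving it. Note that a loop labelled by an involution is its own reverse, and counts once. A \emph{morphism} is a map on points that takes arrows to arrows with the same label, and an \emph{embedding} is an injective morphism. The image of a morphism consists of the images of the points and arrows. Our random action defines the graph $\Sch$ with points $[n]$ and all the arrows $(a,s,as)$.

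A \emph{pattern} is a graph in which arrows of at least two colours leave each point. The following lemma is the only estimate we need.

\begin{lemma}\label{lem:pattern}
Let $P$ be a pattern. The expected number of embeddings $P\to\Sch$ tends to $1$ if all points of $P$ have degree two, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Let $P$ have $v$ points. Let $P_i$ consist of the arrows of colour $i$ and the $v_i$ points that they leave. The number $e_i$ of embeddings $P_i\to\Sch$ depends only on the cycle type of $\bar x_i$, so it is not random. We claim that $e_i/n^{v_i/2}$ tends to $1$ if all degrees in $P_i$ equal one, and to $0$ otherwise.

Suppose first that $P_i$ is connected. Then an embedding is determined by the image of any one point, and we apply \eqref{eq:typical}.
\begin{itemize}
\item \emph{One point.} If its degree is one, the arrow is a loop labelled by an involution, and $e_i\sim\sqrt n$. Otherwise some label has order at least three, since a cyclic group has at most one involution. Then $e_i=o(\sqrt n)$.
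\item \emph{Two points.} If the only arrows are $(a,s,b)$ and its reverse, then $e_i=n-\fix(s)\sim n$. Any further arrow is a loop or is parallel to one of these. It forces the image of $a$ or $b$ to be fixed by a letter, so $e_i=O(\sqrt n)=o(n)$.
\item \emph{Three or more points.} Some degree exceeds one, and $e_i\leq n=o(n^{v_i/2})$.
\end{itemize}
In general we embed the components of $P_i$ one after another. Avoiding the points already used excludes only $O(1)$ embeddings of each component, so the claim follows.

By conjugation invariance, a given injection of the points of $P_i$ into $[n]$ is an embedding with probability $e_i/(n)_{v_i}$. The colours are independent, so the expectation in the lemma equals
\begin{equation}\label{eq:count}
(n)_v\prod_i\frac{e_i}{(n)_{v_i}}=(1+o(1))\;n^{\,v-\frac12\sum_iv_i}\;\prod_i\frac{e_i}{n^{v_i/2}}.
\end{equation}
As $P$ is a pattern, $\sum_iv_i\geq2v$. So every factor on the right tends to $0$ or to $1$. They all tend to $1$ precisely when exactly two colours leave each point, with one arrow each.
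\end{proof}

A \emph{necklace} is a non-empty connected pattern with all degrees equal to two. Thus it is a cycle, or a path with an involution loop at each end. For a necklace $N$, let $Y_N$ be the number of subgraphs of $\Sch$, not necessarily induced, that are isomorphic to $N$.

\begin{proposition}\label{prop:poisson}
For pairwise non-isomorphic necklaces $N_1,\ldots,N_r$, the $Y_{N_j}$ converge jointly to independent Poisson variables of means $1/|\Aut(N_j)|$.
\end{proposition}

\begin{proof}
Let $U$ be the disjoint union of $k_j$ copies of $N_j$, for $j=1,\ldots,r$. The product $\prod_j|\Aut(N_j)|^{k_j}(Y_{N_j})_{k_j}$ counts the morphisms $U\to\Sch$ that embed the components onto pairwise distinct subgraphs. The image of such a morphism is a pattern. If all its degrees are two, then these subgraphs are components of the image, so they are disjoint and $U$ is embedded. By Lemma \ref{lem:pattern}, the embeddings of $U$ contribute $1+o(1)$ to the expectation. Every other morphism counted comes from an embedding of one of finitely many quotients of $U$ having a point of degree at least three, and these contribute $o(1)$. The method of moments applies.
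\end{proof}

It remains to express fixed points in terms of necklaces. A morphism between necklaces maps the two arrows leaving a point bijectively to the two arrows leaving its image. It is therefore onto, and is determined by its value at one point.

For a cyclically reduced word $g=s_1\cdots s_\ell$, let $N_g$ be the necklace with points $\ZZ/\ell\ZZ$, arrows $(t-1,s_t,t)$ and their reverses. Evaluation at $0$ identifies the morphisms $N_g\to\Sch$ with the fixed points of $g$. Their images are patterns with at most $\ell$ points. By Lemma \ref{lem:pattern} and Markov's inequality, with probability tending to $1$ all these images are necklaces. In that case
\begin{equation}\label{eq:decomp}
\fix(g)=\sum_N w_g(N)\,Y_N,
\end{equation}
where $w_g(N)$ is the number of morphisms $N_g\to N$, and $N$ runs over the finitely many isomorphism types of necklaces with at most $\ell$ points. With Proposition \ref{prop:poisson}, this gives the joint limit law of any finite family of elements of infinite order. The next lemma makes it explicit.

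\begin{lemma}\label{lem:quot}
Let $g=\gamma^k$ and $g'=(\gamma')^{k'}$ be cyclically reduced, with $\gamma,\gamma'$ primitive and $k,k'\geq1$. Put $G=\Aut(N_g)$.
\begin{itemize}
\item[(i)] There is a necklace $N$ with $w_g(N)\,w_{g'}(N)>0$ if and only if $\gamma'$ is conjugate to $\gamma^{\pm1}$.
\item[(ii)] $G$ is dihedral of order $2k$ if $\gamma$ is conjugate to $\gamma^{-1}$, and cyclic of order $k$ otherwise.
\item[(iii)] For $w\geq1$, the sum of $1/|\Aut(N)|$ over the types $N$ with $w_g(N)=w$ equals $a_w(G)/w$.
\end{itemize}
\end{lemma}

\begin{proof}
From any point of a necklace $N$ there start exactly two infinite walks that never follow an arrow by its reverse. Morphisms of necklaces preserve such walks, and keep the two distinct. Hence, for morphisms $f\colon N_g\to N$ and $f'\colon N_{g'}\to N$:
\begin{itemize}
\item[$(*)$] if $f(t)=f'(t')$, then the forward walk from $t$ has the same image, and so the same labels, as either the forward or the backward walk from $t'$.
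\end{itemize}

(i) If $f$ and $f'$ exist, then $(*)$ applies because they are onto. So the shortest period of $g'$ is a rotation of that of $g$ or $g^{-1}$. For the converse take $N=N_\gamma$.

(ii) Apply $(*)$ with $f\in G$ and $f'$ the identity. An automorphism is thus either a rotation $t\mapsto t+c$, preserving the forward direction, or a reflection $t\mapsto c-t$, reversing it. Exactly $k$ rotations preserve the labels. A reflection exists exactly when the word $g^{-1}$ is a rotation of $g$, that is, when $\gamma^{-1}$ is conjugate to $\gamma$.

(iii) For $g'=g$, statement $(*)$ says that $\tau\colon t+j\mapsto t'\pm j$, with the appropriate sign, is an element of $G$ with $f=f'\circ \tau$. This has two consequences. First, $G$ permutes the morphisms $N_g\to N$ transitively, so the stabiliser $B$ of $f$ has index $w_g(N)$. Second, taking $f'=f$, the fibres of $f$ are the orbits of $B$, so $f$ induces an isomorphism $N_g/B\to N$.

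Conversely, for any subgroup $B$ of $G$, the quotient $N_g/B$ is a necklace. The quotient map has stabiliser $B$, since $G$ acts freely on points. So morphisms $N_g\to N$ correspond to pairs consisting of a subgroup $B$ and an isomorphism $N_g/B\to N$, and
\[
\frac{w_g(N)}{|\Aut(N)|}=\big|\{B\leq G:\ N_g/B\cong N\}\big|.
\]
Summing over the $N$ with $w_g(N)=w$ counts each subgroup of index $w$ once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(a)(1)}]
Replace each $\bar g_i$ by a cyclically reduced conjugate. By Lemma \ref{lem:quot}(i), the sums \eqref{eq:decomp} for different $i$ involve disjoint sets of necklaces, so their limits are independent. By part (iii), the limit of $\fix(g)$ is
\[
\sum_{w\geq1}w\cdot\Po\big(a_w(G)/w\big).
\]
A cyclic group of order $k$ has one subgroup of index $d$ for each $d\mid k$. The subgroups of a dihedral group of order $2k$ are, for each $d\mid k$, one group of rotations of index $2d$ and $d$ groups of index $d$ that contain a reflection. This gives the two stated laws.

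The sequence of cycle types satisfying \eqref{eq:typical} was arbitrary, so the convergence is uniform over such types. It therefore holds without conditioning, and the variables are asymptotically independent of every function of the cycle types.
\end{proof}

If $\gamma_i$ is conjugate to $\gamma_j^{\pm1}$, then the two sums \eqref{eq:decomp} share a necklace and their limits are positively correlated. So the hypothesis in (a)(1) is necessary for independence.

\subsection{Fixed points of elements of finite order}
We return to the uniform law on $\Hom(\Lambda,S_n)$.

\begin{proof}[Proof of the rest of Theorem \ref{thm3}\textup{(a)}]
We may assume that each $\bar g_i$ is a letter. In \eqref{eq:letter}, a proper divisor $d$ of $l$ satisfies $d\leq l/2$. By Proposition \ref{prop:cyclic}, $d\,c_d/n^{1/(2k)}$ tends in probability to $1$ if $d=l/2$, and to $0$ if $d<l/2$. So the normalised variable in (a)(2) differs from the variable \eqref{eq:norm} with $d=l$ by a term that tends to $0$ in probability. Non-conjugate subgroups give different generators or different values of $l$. So (a)(2) follows from Proposition \ref{prop:cyclic} and the independence of the generators. These variables are functions of the cycle types, so they are asymptotically independent of those in (a)(1).
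\end{proof}

Conjugate subgroups have equally many fixed points, so here too the hypothesis is necessary.

\subsection{The limit subgroup and the Betti numbers}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(b)}]
All points of $[n]$ are equally likely to be fixed by $g$, so $\PP[g\in H_n]=\EE[Z_g/n]$. By (a), the bounded variable $Z_g/n$ tends to $\ind_{g\in L}$ in probability. Hence $\PP[g\in H_n]\to\ind_{g\in L}$, and so $\PP[H_n\cap F=L\cap F]\to1$ for every finite $F\subset\Gamma$.
\end{proof}

\begin{lemma}\label{lem:betti}
Let $H$ be a subgroup of index $n$ in $\Gamma$ that contains $L$. Let $c$ be the total number of cycles of $x_1,\ldots,x_m$ on $H\backslash\Gamma$, and put $\beta=1+(m-1)n-c$. The real Betti numbers of $H$ are $b_0=1$, $b_1=\beta+1$, $b_2=\beta$, and $b_k=0$ for $k\geq3$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is the fundamental group of a star of groups, with $L$ at the centre and on the $m$ edges, and with the groups $\langle x_i\rangle$ at the leaves. The quotient of its Bass--Serre tree by $H$ is a connected graph $\Delta$ with $mn$ edges and $n+c$ vertices. So the boundary map $\partial$ of $\Delta$ has a cokernel of dimension $1$ and a kernel of dimension $\beta$.

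The action of $H$ on the tree gives the exact Mayer--Vietoris sequence \cite[Section VII.9]{Bro}
\[
\cdots\to\bigoplus_e\mathrm H_k(H_e;\RR)\xrightarrow{\ \iota_k\ }\bigoplus_v\mathrm H_k(H_v;\RR)\to\mathrm H_k(H;\RR)\to\bigoplus_e\mathrm H_{k-1}(H_e;\RR)\to\cdots,
\]
where $H_e$ and $H_v$ are the stabilisers of lifts of the edges and vertices of $\Delta$. Each stabiliser is infinite cyclic and contains $z$. Its real homology thus has a basis formed by the class of a point and the class of $z$, and inclusions and conjugations preserve these classes. So $\iota_0$ and $\iota_1$ both equal $\partial$, and the direct sums vanish in higher degrees. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(c)}]
With probability tending to $1$, the subgroup $H_n$ contains $L$ and \eqref{eq:typical} holds. By Burnside's lemma, $x_i$ then has $\frac1{p_i}\sum_{s\in C_{p_i}}\fix(s)=n/p_i+O(\sqrt n)$ cycles. So $\beta=\alpha n+O(\sqrt n)$ in Lemma \ref{lem:betti}.
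\end{proof}

\subsection{Fuchsian groups}

\begin{proof}[Proof of Theorem \ref{thm4}]
Now $\Lambda=F_q*C_{p_1}*\cdots*C_{p_m}$, where $F_q$ is free of rank $q$, with $q,m\geq0$ and $\alpha:=q+m-1-\sum_i1/p_i>0$. Each free generator multiplies $h_n(\Lambda)$ by $n!$. So $u_n/u_{n-1}\sim n^\alpha$ still holds, and with it Lemma \ref{lem:trans}. We may therefore work with a uniformly random action of $\Lambda$.

For each free generator $y$, we add the letters $y$ and $y^{-1}$ and give them two different new colours. The definition of a cyclically reduced word and the conjugacy theorem then read exactly as in Section \ref{sec:words}. We condition only on the cycle types of the generators of finite order.

The one step to check is Lemma \ref{lem:pattern}, where we treat the colours of $y$ and $y^{-1}$ together. If two arrows with the same label leave a point of $P$, then this point has degree at least three and $P$ has no embedding. Otherwise, let $e$ be the number of arrows labelled $y$. Each of the two colours leaves exactly $e$ points, with one arrow each. A given injection respects these arrows with probability $1/(n)_e\sim n^{-e/2}\,n^{-e/2}$. This is just what two colours with $v_i=e$ and all degrees one contribute to \eqref{eq:count}, so the lemma holds. The remaining arguments for (a)(1), (a)(2) and (b) apply word for word.
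\end{proof}

\end{document}
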